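\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ini}{in}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Examples}[Theorem]{Examples}

\begin{document}

\title{Stanley depth and regularity of a graded ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baclawski and Garsia showed that in the standard grading the Stanley depth of a module is at least its depth. We show that for a graded ideal $I$ in a polynomial ring $S$ over an uncountable field it is at least $\depth S/I+\lfloor \pd (S/I)/(\reg I+1)\rfloor$, and that this bound is sharp. It is also at least $\lfloor \dim S/(2d)\rfloor$ if $I$ has a Gr\"obner basis in degrees $\leq d$. In the multigrading we obtain linear bounds for direct sums of copies of a monomial ideal.
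\end{abstract}
\maketitle

\section*{Introduction}
Let $I$ be a nonzero proper graded ideal of $S=K[x_1,\ldots,x_n]$, where $K$ is a field. A \emph{graded Stanley decomposition} of $I$ is a finite decomposition $I=\bigoplus_j f_jK[Z_j]$ of $K$-vector spaces, where $f_j$ is homogeneous, $Z_j$ is a set of linearly independent linear forms, and $f_jK[Z_j]$ is free of rank one over $K[Z_j]$. The same definition applies to graded modules. The largest possible value of $\min_j|Z_j|$ is the standard graded Stanley depth of Bruns, Krattenthaler and Uliczka \cite{BKU}, which we denote by $\sdepth_1 I$. If $I$ is a monomial ideal and one allows only monomials $f_j$ and sets of variables $Z_j$, one gets the usual Stanley depth $\sdepth I$.

Stanley \cite{St} conjectured that Stanley depth is bounded below by depth. In the multigrading this is false for the rings $S/I$, by Duval, Goeckner, Klivans and Martin \cite{DGKM}. In the standard grading it holds over infinite fields, by Baclawski and Garsia \cite{BG}; see also \cite{BKU}. The conjecture has suggested many lower bounds. For instance, Herzog, Popescu and Vladoiu \cite{HPV} transferred Lyubeznik's inequality $\depth I\geq 1+\size I$ from \cite{L} to $\sdepth I$.

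Bounds of this kind cannot exceed the depth, whereas the Stanley depth of an ideal is often far larger. The graded maximal ideal $\mm$ has depth $1$ and Stanley depth $\lceil n/2\rceil$, by Bir\'o, Howard, Keller, Trotter and Young \cite{BHKTY}. The Hilbert depth of $\mm^r$, which is the numerical counterpart of $\sdepth_1$, is $\lceil n/(r+1)\rceil$ by \cite{BKU2}. Fl\o ystad and Herzog \cite{FH} proved a lower bound of order $\sqrt n$ for squarefree monomial ideals.

We show that every graded ideal behaves at least as well as these examples suggest. If $K$ is uncountable, then
\[
\sdepth_1 I\geq \depth S/I+\left\lfloor \frac{\pd S/I}{\reg I+1}\right\rfloor,
\]
see Theorem~\ref{main}. Equality holds for $(x_1,\ldots,x_p)^r$ when $r+1$ divides $p$, and for no values of $\pd S/I$ and $\reg I$ can the bound be raised by more than $1$. The same theorem gives $\sdepth_1 I\geq\lfloor n/(2d)\rfloor$ if $I$ has a Gr\"obner basis in degrees $\leq d$, whatever its depth and regularity. This is optimal up to a constant factor.

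In Section~1 we prove that the numerator of the Hilbert series of a monomial ideal is nonnegative on an interval to the right of $1$ whose length does not depend on $n$ (Theorem~\ref{positive}). As a consequence, the monomials of the ideal can be covered exactly by large Stanley spaces if fractional multiplicities are allowed. In Section~2 we split the variables into blocks and turn such coverings into direct sum decompositions, using generic linear forms and Hall's marriage theorem. Section~3 contains the passage to arbitrary graded ideals. It ends with the multigraded consequence of the method, valid over any field: for a monomial ideal $I$, some direct sum $I^{\oplus k}$ has Stanley depth at least $\lfloor n/(\reg I+1)\rfloor$ (Corollary~\ref{sums}). We do not obtain this for $k=1$, so no new bound for $\sdepth I$ itself is claimed.

\section{Regularity, degree and the Hilbert series of a monomial ideal}

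Let $I\subset S$ be a monomial ideal with set of minimal monomial generators $G(I)$. In this section $K$ is arbitrary. We write the multigraded Hilbert series of $I$ as
\[
H_I=\sum_{x^b\in I}x^b=\frac{\KK_I}{\prod_{i=1}^n(1-x_i)},
\]
and for a real number $t$ we set $\KK_I(t)=\KK_I(t,\ldots,t)$. By inclusion and exclusion,
\begin{equation}
\label{taylor}
\KK_I=\sum_{\emptyset\neq\sigma\subset G(I)}(-1)^{|\sigma|+1}\lcm(\sigma).
\end{equation}
In particular, $\KK_I(t)$ is unchanged by polarization and by adjoining new variables to $S$. If $I$ is squarefree, then sorting the monomials by their support gives
\begin{equation}
\label{faces}
\KK_I(t)=\sum_{F\subset[n],\ x_F\in I}t^{|F|}(1-t)^{n-|F|},\qquad\text{where } x_F=\prod_{i\in F}x_i.
\end{equation}

For $a\in\NN^n$ let $I_{\leq a}$ be the ideal generated by the elements of $G(I)$ which divide $x^a$. By (\ref{taylor}), $\KK_{I_{\leq a}}$ consists of those terms of $\KK_I$ which divide $x^a$. We call a real number $t>1$ \emph{admissible} for $I$ if
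\[
\KK_{I_{\leq a}}(t)\geq 0\quad\text{for all } a\in\NN^n.
\]

We need the following facts.
\begin{enumerate}
\item[($\alpha$)] The summands with shifts $\leq a$ in the minimal multigraded free resolution of $I$ form the minimal free resolution of $I_{\leq a}$, see \cite[Lemma 4.4]{HHZ}. Hence $\reg I_{\leq a}\leq\reg I$.
\item[($\beta$)] If $\reg I\leq r$, then $I\cap\mm^r$ has an $r$-linear resolution \cite{EG}. Polarization preserves graded Betti numbers \cite[Section 1.6]{HH}.
\item[($\gamma$)] (Eagon and Reiner \cite{ER}) If the Stanley--Reisner ideal $I_\Delta$ has an $r$-linear resolution, then the Stanley--Reisner ring of the Alexander dual $\Delta^\vee=\{[n]\setminus F: F\notin\Delta\}$ is Cohen--Macaulay of dimension $n-r$.
\end{enumerate}

\begin{Theorem}
\label{positive}
Let $I\subset S$ be a monomial ideal, and let $r,d\geq 1$ be integers. A number $t>1$ is admissible for $I$ in each of the following cases:
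\begin{enumerate}
\item[(a)] $\reg I\leq r$ and $t\leq 1+1/r$;
\item[(b)] $I$ is generated in degrees $\leq d$ and $t^d\leq 2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Both hypotheses pass to the ideals $I_{\leq a}$, the first one by ($\alpha$). So it suffices to show that $\KK_I(t)\geq 0$, and we may assume that $I\neq 0$.

(a) After adjoining a variable if necessary, $n$ is even. Let $J=I\cap\mm^r$. The module $I/J$ has finite length, so its standard graded Hilbert series is a polynomial $f$ with nonnegative coefficients. Hence
\[
\KK_I(t)=\KK_J(t)+(1-t)^nf(t)\geq\KK_J(t).
\]
By ($\beta$) we may therefore replace $I$ by the polarization of $J$, and assume that $I=I_\Delta$ has an $r$-linear resolution. The parity of $n$ plays no further role.

By ($\gamma$) the Hilbert series of $K[\Delta^\vee]$ is
\[
\sum_{F\in\Delta^\vee}\Bigl(\frac{y}{1-y}\Bigr)^{|F|}=\frac{h(y)}{(1-y)^{n-r}},
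\]
where $h(y)=\sum_i h_iy^i$ is the Hilbert series of an Artinian reduction $A$, formed over an infinite extension of $K$. Since $\dim A_1\leq r$ and $A_{i+1}=A_1A_i$, we have $0\leq h_{i+1}\leq rh_i$. Substituting $y=1-t$ and comparing with (\ref{faces}), we get
\[
\KK_I(t)=t^rh(1-t)=t^r\sum_i(-1)^ih_i(t-1)^i.
\]
As $t-1\leq 1/r$, the numbers $h_i(t-1)^i$ are nonincreasing. Thus the alternating sum is nonnegative.

(b) We may assume that $I$ is squarefree. Let $\mu(I)=1-\KK_I(t)$. This is the sum of the terms $t^{|F|}(1-t)^{n-|F|}$ over all $F$ with $x_F\notin I$. We prove by induction on $n$ that $|\mu(I)|\leq 1$.

This is clear for $I=0$ and for $I=S$. Otherwise we may assume that $x_1\cdots x_e\in G(I)$, where $1\leq e\leq d$. If $x_F\notin I$, then there is a least $j\leq e$ with $j\notin F$. Collecting the terms according to $j$ gives
\[
\mu(I)=\sum_{j=1}^e t^{j-1}(1-t)\mu(I_j),
\]
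where $I_j\subset K[x_{j+1},\ldots,x_n]$ is obtained from $I$ by setting $x_1=\cdots=x_{j-1}=1$ and $x_j=0$. Each $I_j$ is squarefree and generated in degrees $\leq d$. Therefore
\[
|\mu(I)|\leq\sum_{j=1}^e t^{j-1}(t-1)=t^e-1\leq 1. \qedhere
\]
\end{proof}

\begin{Example}
Neither range can be enlarged. The ideal $I=(x_1,x_2)^r$ has regularity $r$, and $\KK_I(t)=(r+1)t^r-rt^{r+1}$. If $I$ is generated by two coprime monomials of degree $d$, then $\KK_I(t)=2t^d-t^{2d}$.
\end{Example}

Admissibility will be used in the following form. Fix an integer $D\geq 1$ such that all exponents occurring in $G(I)$ are at most $D$, and write $[0,D]=\{0,1,\ldots,D\}$. Given $t>1$, set $c=1-1/t$. For $u\in[0,D]$ and $v\in\NN$ we define
\[
\kappa(u,v)=\begin{cases}
0,&\text{if }\min\{v,D\}<u,\\
1,&\text{if }\min\{v,D\}=u,\\
c,&\text{if }\min\{v,D\}>u.
\end{cases}
\]
We identify monomials with their exponent vectors and write $\chi_W$ for the characteristic function of a set $W\subset \NN^n$. Thus $\chi_I(b)=1$ if $x^b\in I$, and $\chi_I(b)=0$ otherwise.

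\begin{Proposition}
\label{expansion}
Let $\gamma_a=t^{-|a|}\KK_{I_{\leq a}}(t)$, where $|a|=a_1+\cdots+a_n$. Then
\begin{equation}
\label{kernel}
\chi_I(b)=\sum_{a\in[0,D]^n}\gamma_a\prod_{i=1}^n\kappa(a_i,b_i)\quad\text{for all } b\in\NN^n.
\end{equation}
If $t$ is admissible for $I$, then all $\gamma_a$ are nonnegative.
\end{Proposition}

\begin{proof}
Write $\KK_I=\sum_e k_ex^e$. The coefficient of $x^a$ in $\KK_I/\prod_i(1-x_i/t)$ is $\sum_{e\leq a}k_et^{|e|-|a|}=\gamma_a$. Consequently
\[
H_I=\Bigl(\sum_{a\in\NN^n}\gamma_ax^a\Bigr)\prod_{i=1}^n\frac{1-x_i/t}{1-x_i}
=\Bigl(\sum_{a\in\NN^n}\gamma_ax^a\Bigr)\prod_{i=1}^n(1+cx_i+cx_i^2+\cdots).
\]
Comparing coefficients yields (\ref{kernel}) for $b\in[0,D]^n$. Both sides of (\ref{kernel}) depend only on the numbers $\min\{b_i,D\}$, so it holds for all $b$. The last assertion is the definition of admissibility.
\end{proof}

\section{Splitting the variables to round fractional decompositions}

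In this section $K$ is uncountable. We fix a partition $[n]=B_1\cup\cdots\cup B_m$ into nonempty \emph{blocks}, and give $S$ the $\ZZ^m$-grading in which $\deg x_i$ is the $k$th unit vector for $i\in B_k$. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the unit vectors of $\NN^n$. A \emph{ray} is a set of the form $b+\NN\varepsilon_i$. An \emph{orthant} with vertex $b\in \NN^n$ is a set
\[
b+\NN\varepsilon_{i_1}+\cdots+\NN\varepsilon_{i_m}\qquad\text{with } i_k\in B_k \text{ for } k=1,\ldots,m.
\]
If its vertex has degree $\alpha\in\NN^m$, then an orthant contains exactly one monomial of each degree $\beta\geq\alpha$, and no other monomials.

In the next proof we test directness by determinants with generic entries. This device was used in the multigraded case by Ichim, Katth\"an and Moyano-Fern\'andez \cite{IKM}. Here the linear forms are generic as well as the generators.

\begin{Proposition}
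\label{rounding}
Let $J\subset I$ be monomial ideals and $N=I/J$. Assume that
\[
\chi_I-\chi_J=\sum_{O}\lambda_O\chi_O
\]
for finitely many orthants $O$ and real numbers $\lambda_O>0$. Then $N$ has a graded Stanley decomposition
\[
N=\bigoplus_{j=1}^s f_jK[\ell_{j1},\ldots,\ell_{jm}],
\]
where $f_j$ is $\ZZ^m$-homogeneous and $\ell_{jk}$ is a linear form in the variables of $B_k$.
\end{Proposition}

\begin{proof}
Since the $\lambda_O$ are positive, the given orthants consist of monomials of $I\setminus J$. For $\alpha\in\NN^m$ let $\nu_\alpha$ be the sum of the $\lambda_O$ over the orthants whose vertex has degree $\alpha$. Summing the assumed identity over the monomials of degree $\beta$, we get
\begin{equation}
\label{count}
\dim_KN_\beta=\sum_{\alpha\leq\beta}\nu_\alpha\quad\text{for all }\beta\in\NN^m.
\end{equation}
By induction on $|\beta|$ it follows that all $\nu_\beta$ are integers. Only finitely many are nonzero. Let $\alpha_1,\ldots,\alpha_s$ be a list in which each $\alpha$ occurs $\nu_\alpha$ times.

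The choices of $f_j\in N_{\alpha_j}$ and of linear forms $\ell_{jk}$ in the variables of $B_k$, for all $j$ and $k$, form a finite-dimensional $K$-vector space $V$. For a point of $V$ and for $\beta\in\NN^m$ consider the elements
\begin{equation}
\label{products}
f_j\,\ell_{j1}^{e_1}\cdots\ell_{jm}^{e_m}\in N_\beta,\qquad\text{where }\alpha_j\leq\beta\text{ and } e=\beta-\alpha_j.
\end{equation}
By (\ref{count}) their number is $\dim_KN_\beta$. Their determinant with respect to the monomial basis of $N_\beta$ is a polynomial function $P_\beta$ on $V$. (If $N_\beta=0$, then $P_\beta=1$.)

We claim that $P_\beta\neq0$. Form a bipartite graph on the indices $j$ with $\alpha_j\leq\beta$ and the monomials of $N_\beta$. Join $j$ to a monomial if that monomial lies in one of the given orthants with vertex of degree $\alpha_j$. Let $U$ be a set of indices and $\mathcal A=\{\alpha_j:j\in U\}$. The orthants with vertex degree in $\mathcal A$ have total weight $\sum_{\alpha\in\mathcal A}\nu_\alpha\geq|U|$. Each of them contains a neighbour of $U$, and the orthants through any one monomial have total weight at most $1$. Hence $U$ has at least $|U|$ neighbours.

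By Hall's marriage theorem we can assign to the indices $j$ pairwise distinct neighbours $w_j$. For each such $j$ choose an orthant through $w_j$ with vertex of degree $\alpha_j$. Let $f_j$ be its vertex and $\ell_{j1},\ldots,\ell_{jm}$ its variables. Then the elements (\ref{products}) are the monomials $w_j$, and the claim follows.

Since $K$ is uncountable, there is a point of $V$ at which none of the countably many polynomials $P_\beta$ vanishes. For this point the elements $f_j\ell_{j1}^{e_1}\cdots\ell_{jm}^{e_m}$, with $1\leq j\leq s$ and $e\in\NN^m$, form a $K$-basis of $N$. This is the assertion.
\end{proof}

An ideal is in general too large to be covered by finitely many orthants. We therefore apply the proposition to the factors of a filtration.

\begin{Theorem}
\label{blocks}
Let $I\subset S$ be a nonzero monomial ideal, and let $g\geq2$ be an integer such that $g/(g-1)$ is admissible for $I$. Assume that $|B_k|\geq g$ for all $k$. Then $I$ has a graded Stanley decomposition $I=\bigoplus_jf_jK[Z_j]$ into $\ZZ^m$-graded subspaces with $|Z_j|\geq m$ for all $j$. In particular, $\sdepth_1I\geq\lfloor n/g\rfloor$.
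\end{Theorem}

\begin{proof}
We use Proposition~\ref{expansion} with $t=g/(g-1)$, so that $c=1/g$. For a block $B$ and $e\in[0,D]^B$ set
\[
C_e=\{b\in\NN^B:\min\{b_i,D\}=e_i\text{ for all } i\in B\},\qquad Z_e=\{x_i:e_i=D\}.
\]
The sets $C_e$ partition $\NN^B$, and $C_e$ is the monomial basis of $x^eK[Z_e]$. Let $\Lambda_B$ be the union of the $C_e$ with $|Z_e|\leq1$. We call $\Lambda_B$ and the sets $C_e$ with $|Z_e|\geq2$ the \emph{cells} of $B$. Order them linearly, with $\Lambda_B$ first and the others by increasing $|e|$. Then multiplication by a variable takes a monomial to the same cell or to a later one.

The products $C$ of one cell from each block partition $\NN^n$. We order them lexicographically. The monomials of $I$ which lie in $C$ or in a later product span an ideal. This gives a finite filtration of $I$ whose factors $N_C$ have the monomials of $I$ in $C$ as a basis. Graded Stanley decompositions of the factors yield one of $I$, by lifting the generators $f_j$ to homogeneous elements. So it is enough to decompose each $N_C$.

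After renumbering the blocks, $C$ is the product of $\Lambda_{B_1},\ldots,\Lambda_{B_l}$ and of cells of the second kind in the remaining blocks. The product of the latter is the monomial basis of a space $x^eK[Z]$, where $Z$ contains variables from each of $B_{l+1},\ldots,B_m$, and $e_i=D$ for $x_i\in Z$. Let $S'$ be the polynomial ring in the variables of $B_1\cup\cdots\cup B_l$. Let $\mathfrak a\subset S'$ be generated by the monomials $x_i^Dx_j^D$ with $i\neq j$ in the same block, and set
\[
I'=(I:x^e)\cap S',\qquad N'=I'/(I'\cap\mathfrak a).
\]
Raising an exponent beyond $D$ does not affect membership in $I$. Hence
\[
N_C\cong N'\otimes_Kx^eK[Z]
\]
as graded $S'[Z]$-modules. If $l=0$, then $N_C$ is zero or is a single space $x^eK[Z]$ with $|Z|\geq m$.

Let $l>0$. By (\ref{kernel}), the characteristic function of the monomial basis of $N'$ is
\[
b\longmapsto\sum_{a\in[0,D]^n}\Bigl(\gamma_a\prod_{i\in B_{l+1}\cup\cdots\cup B_m}\kappa(a_i,e_i)\Bigr)\prod_{k=1}^l\Bigl(\chi_{\Lambda_{B_k}}(b|_{B_k})\prod_{i\in B_k}\kappa(a_i,b_i)\Bigr).
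\]
The coefficients in the first bracket are nonnegative. By Lemma~\ref{rays} below, the $k$th factor of the last product is a finite nonnegative combination of characteristic functions of rays in $\NN^{B_k}$. A product of such rays is an orthant for $S'$. Thus Proposition~\ref{rounding} applies to $N'$ and gives a decomposition with $l$ linear forms in each summand. Tensoring it with $x^eK[Z]$ gives the required decomposition of $N_C$.

For the last assertion, which is trivial if $n<g$, split $[n]$ into $\lfloor n/g\rfloor$ blocks of size at least $g$.
\end{proof}

\begin{Lemma}
\label{rays}
Let $B$ be a block with $c\geq1/|B|$, and let $a\in[0,D]^B$. Then the function
\[
\varphi(b)=\chi_{\Lambda_B}(b)\prod_{i\in B}\kappa(a_i,b_i)
\]
on $\NN^B$ is a finite nonnegative combination of characteristic functions of rays.
\end{Lemma}

\begin{proof}
The set $\Lambda_B$ is the disjoint union of the box $Q=[0,D-1]^B$ and the finitely many rays $C_e$ with $|Z_e|=1$, which we call outer rays. The function $\varphi$ is constant on each outer ray. If $a\notin Q$, then $\varphi$ vanishes on $Q$ and we are done.

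Let $a\in Q$. For $i\in B$, and for $b\in Q$ with $b\geq a$ and $b_j=a_j$ for all $j\leq i$, set
\[
R_{b,i}=b+\varepsilon_i+\NN\varepsilon_i.
\]
For a point of $R_{b,i}$, the first coordinate in which it differs from $a$ is the $i$th. Hence these rays are pairwise disjoint, and they cover all points $b'\in Q$ with $b'\geq a$ and $b'\neq a$. Each of them consists of one outer ray and finitely many points of $Q$. Moreover $\varphi$ is constant on each of them, since $a_i<D$. It follows that
\[
\varphi=\chi_{\{a\}}+\sum_{b,i}\varphi(b+\varepsilon_i)\chi_{R_{b,i}}+\psi,
\]
where $\psi$ is a nonnegative combination of the characteristic functions of the remaining outer rays. The coefficient of $\chi_{R_{a,i}}$ is $c\geq1/|B|$. So we can remove the term $\chi_{\{a\}}$ by means of the identity
\[
\chi_{\{a\}}+\frac1{|B|}\sum_{i\in B}\chi_{R_{a,i}}=\frac1{|B|}\sum_{i\in B}\chi_{a+\NN\varepsilon_i}. \qedhere
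\]
\end{proof}

\section{A comparison of Stanley depth, depth and regularity}

For $d\geq1$ let
\[
g_d=\left\lceil\frac{1}{1-2^{-1/d}}\right\rceil .
\]
This is the least integer $g\geq 2$ with $(g/(g-1))^d\leq2$. The first values are $2,4,5,7$. Bernoulli's inequality shows that $g_d\leq2d$, and $g_d/d$ tends to $1/\ln2$. We can now prove the main result.

\begin{Theorem}
\label{main}
Let $K$ be uncountable, and let $I\subset S$ be a nonzero proper graded ideal. Then
\begin{enumerate}
\item[(a)] $\displaystyle\sdepth_1I\geq\depth S/I+\left\lfloor\frac{\pd S/I}{\reg I+1}\right\rfloor$;
\item[(b)] $\sdepth_1I\geq\lfloor n/g_d\rfloor\geq\lfloor n/(2d)\rfloor$, if some initial ideal of $I$ is generated in degrees $\leq d$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Let $p=\pd S/I$ and $r=\reg I$, so that $\depth S/I=n-p$. A linear change of coordinates affects none of the invariants involved. So we may assume that the coordinates are generic. Let $J$ be the initial ideal of $I$ with respect to the reverse lexicographic order. By the theorem of Bayer and Stillman \cite{BS}, see also \cite[Section 4.3]{HH}, we have $\reg J=r$, and $x_n,\ldots,x_{p+1}$ is a regular sequence on $S/J$. Hence $J=J'S$ for a monomial ideal $J'\subset K[x_1,\ldots,x_p]$ of regularity $r$.

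By Theorem~\ref{positive}(a), the number $(r+1)/r$ is admissible for $J'$. Theorem~\ref{blocks} with $g=r+1$ gives $\sdepth_1J'\geq\lfloor p/(r+1)\rfloor$. Adjoining $x_{p+1},\ldots,x_n$ to each summand of a decomposition of $J'$, we obtain
\[
\sdepth_1J\geq n-p+\lfloor p/(r+1)\rfloor.
\]
Lemma~\ref{initial} below completes the proof.

(b) By Theorem~\ref{positive}(b), the number $g_d/(g_d-1)$ is admissible for the given initial ideal. Now apply Theorem~\ref{blocks} and Lemma~\ref{initial}.
\end{proof}

\begin{Lemma}
\label{initial}
Let $K$ be uncountable, let $I\neq0$ be a graded ideal, and let $J=\ini_<(I)$ for a monomial order $<$. Then $\sdepth_1I\geq\sdepth_1J$.
\end{Lemma}

\begin{proof}
Let $J=\bigoplus_jf_jK[Z_j]$ be a graded Stanley decomposition. Each of the finitely many monomials $u$ occurring in the $f_j$ belongs to $J$, and so it is the leading term of a homogeneous element $q_u\in I$. Choose $w\in\NN^n$ such that each $u$ is the only term of largest $w$-weight in $q_u$.

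For $s\in K\setminus\{0\}$ let $\sigma_s$ be the automorphism of $S$ with $\sigma_s(x_i)=s^{-w_i}x_i$. The element $s^{w(u)}\sigma_s(q_u)$ of $\sigma_s(I)$ depends polynomially on $s$, and its value at $s=0$ is $u$. Replacing each $u$ in $f_j$ by this element, we get forms $f_j(s)$ with $f_j(0)=f_j$ and $f_j(s)\in\sigma_s(I)$ for $s\neq0$.

Fix a degree $e$, and consider the products of degree $e$ of a form $f_j(s)$ with a monomial in the elements of $Z_j$. Their number is $\dim_KJ_e=\dim_K\sigma_s(I)_e$. They are linearly independent for $s=0$, hence for all but finitely many $s$. Since $K$ is uncountable, some $s\neq0$ works in all degrees. For this $s$ we have $\sigma_s(I)=\bigoplus_jf_j(s)K[Z_j]$, and it remains to apply $\sigma_s^{-1}$.
\end{proof}

\begin{Examples}
(i) Let $I=(x_1,\ldots,x_p)^r$, so that $\pd S/I=p$ and $\reg I=r$. We use the familiar count in the two lowest degrees, compare \cite{BKU2}. In a graded Stanley decomposition of $I$, exactly $\dim_KI_r$ of the $f_j$ have degree $r$, and each of them contributes $|Z_j|$ to $\dim_KI_{r+1}$. Therefore
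\[
\sdepth_1I\leq\left\lfloor\frac{\dim_KI_{r+1}}{\dim_KI_r}\right\rfloor
=n-p+\left\lfloor\frac{p+r}{r+1}\right\rfloor
=n-p+\left\lceil\frac{p}{r+1}\right\rceil.
\]
Thus equality holds in Theorem~\ref{main}(a) if $r+1$ divides $p$, and for all $p$ and $r$ the two sides differ by at most $1$. Taking $p=n$ and $r=d$, we see that in (b) the number $g_d$ cannot be replaced by a number smaller than $d+1$.

(ii) An ideal with a quadratic Gr\"obner basis satisfies $\sdepth_1I\geq\lfloor n/4\rfloor$. For the Pl\"ucker ideal of the Grassmannian of $2$-planes in $K^q$, where $q\geq4$, this gives $\sdepth_1I\geq\lfloor q(q-1)/8\rfloor$, while $\depth I=2q-2$.
\end{Examples}

Hilbert series, depth, regularity and Gr\"obner bases are preserved by field extensions. So the numerical part of Theorem~\ref{main} needs no assumption on $K$.

\begin{Corollary}
Let $K$ be any field, let $I\subset S$ be a nonzero proper graded ideal, and let $m$ be one of the lower bounds given for $I$ in Theorem~\ref{main}. Then the power series $(1-y)^m\sum_e(\dim_KI_e)y^e$ has nonnegative coefficients.
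\end{Corollary}

\begin{proof}
We may assume that $K$ is uncountable. A summand $f_jK[Z_j]$ with $|Z_j|\geq m$ contributes $y^{\deg f_j}/(1-y)^{|Z_j|-m}$ to this series.
\end{proof}

In the proof of Proposition~\ref{rounding}, Hall's theorem may select different variables in different degrees. This is why we end up with linear forms, even when $I$ is a monomial ideal. The multigrading can be kept if one clears denominators instead. That direct sums may have larger Stanley depth than their summands was shown by examples in \cite{IZ} and \cite{IKM}. For a $\ZZ^n$-graded module, $\sdepth$ is defined by decompositions in which the $f_j$ are $\ZZ^n$-homogeneous and the $Z_j$ are sets of variables.

\begin{Corollary}
\label{sums}
Let $K$ be any field, and let $I\subset S$ be a nonzero proper monomial ideal generated in degrees $\leq d$. Then there exists $k\geq1$ such that
\[
\sdepth I^{\oplus k}\geq\max\Bigl\{\Bigl\lfloor\frac{n}{\reg I+1}\Bigr\rfloor,\ \bigl\lfloor(1-2^{-1/d})n\bigr\rfloor\Bigr\}.
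\]
\end{Corollary}

\begin{proof}
Let $m$ be the right hand side. We may assume that $m\geq1$. Set $c=m/n$. By Theorem~\ref{positive} the rational number $t=1/(1-c)$ is admissible for $I$. Write $E_i(z)=1+zx_i/(1-x_i)$. Then (\ref{kernel}) says that
\[
H_I=\sum_{a\in[0,D]^n}\gamma_ax^a\prod_{i:\,a_i<D}E_i(c)\prod_{i:\,a_i=D}E_i(1),
\]
with nonnegative rational numbers $\gamma_a$.

We claim that for rational $c_1,\ldots,c_n$ between $0$ and $1$ with $\sum_ic_i\geq m$, the product $\prod_iE_i(c_i)$ is a finite nonnegative rational combination of Hilbert series of spaces $uK[Z]$, where $u$ is a monomial and $Z$ is a set of at least $m$ variables. We argue by induction on the number of $c_i$ which are not integers, following the pipage rounding of Ageev and Sviridenko \cite{AS}.

If all $c_i$ are integers, the claim holds because $E_i(0)=1$ and $E_i(1)=1/(1-x_i)$. If only $c_1$ is not an integer, then $\sum_{i>1}c_i\geq m$, and we use $E_1(c_1)=(1-c_1)E_1(0)+c_1E_1(1)$. Now suppose that $c_1$ and $c_2$ are not integers. The line $z_1+z_2=c_1+c_2$ meets the unit square in a segment with endpoints $(c_1',c_2')$ and $(c_1'',c_2'')$, each of which has an integer coordinate. Write $(c_1,c_2)=\lambda(c_1',c_2')+(1-\lambda)(c_1'',c_2'')$. Then
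\[
E_1(c_1)E_2(c_2)=\lambda E_1(c_1')E_2(c_2')+(1-\lambda)E_1(c_1'')E_2(c_2'')+\delta\,x_1x_2E_1(1)E_2(1),
\]
where $\delta=c_1c_2-\lambda c_1'c_2'-(1-\lambda)c_1''c_2''$. We have $\delta\geq0$, since $z_1z_2$ is concave on the segment. The induction hypothesis applies to all three terms, which proves the claim.

Clearing denominators, we find $k_0\geq1$ and spaces $u_jK[Z_j]\subset I$, $j=1,\ldots,s$, with $|Z_j|\geq m$, such that each monomial of $I$ lies in exactly $k_0$ of them. Let $L$ be a finite extension of $K$ with at least $s$ elements. Choose Vandermonde vectors $v_1,\ldots,v_s\in L^{k_0}$, any $k_0$ of which form an $L$-basis. Then, checking each multidegree separately, we see that
\[
I\otimes_KL^{k_0}=\bigoplus_{j=1}^su_jK[Z_j]\otimes_KLv_j.
\]
After the choice of a $K$-basis of $L$, this becomes a Stanley decomposition of $I^{\oplus k}$ with $k=k_0[L:K]$, all of whose summands have at least $m$ variables.
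\end{proof}

\end{document}
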